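\documentclass{elsarticle}

\usepackage{amssymb,amsfonts,amsthm,amsmath,mathrsfs,enumerate}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Approximately amenable Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fourier algebra $A(G)$ of a locally compact group is approximately amenable if and only if $G$ is amenable and has an open abelian subgroup. This shows that the sufficient condition of Ghahramani and Stokke is also necessary. The proof compares the norm of $A(G)$ with weaker multiplier norms, and it yields characterizations of pseudo-amenability and operator approximate amenability as well.
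\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

\noindent
The Fourier algebra $A(G)$ of a locally compact group was introduced by Eymard~\cite{Ey}. Johnson~\cite{Jo} discovered that it can fail to be amenable when $G$ is compact, and Forrest and Runde~\cite{FR} showed that it is amenable precisely when $G$ has an abelian subgroup of finite index. Many more groups are admitted by \textit{approximate amenability\/}~\cite{GL} and \textit{pseudo-amenability\/}~\cite{GZ}, two notions in which no bound is imposed on the approximating nets. Ghahramani and Stokke~\cite{GS} proved that, for a group with an open abelian subgroup, $A(G)$ is pseudo-amenable if it has an approximate identity, and approximately amenable if $G$ is amenable. The problem of determining all groups for which $A(G)$ has these properties was left open; see the surveys \cite{Sp,Zh}.

Two obstructions were known. Choi, Ghahramani and Zhang~\cite{CGZ} showed that $A(G)$ is not approximately amenable, even in the operator space sense, when $G$ contains a closed copy of the free group on two generators. Secondly, either property implies weak amenability, which forces the identity component of $G$ to be abelian. This last fact is due to Lee, Ludwig, Samei and Spronk~\cite{LLSS} for Lie groups and to Losert~\cite{Lo2} in general. Neither obstruction says anything about profinite groups, or about non-amenable discrete groups without free subgroups.

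We solve the problem by showing that the conditions of Ghahramani and Stokke are necessary. Our starting point is the idea, on which Kauppi and Mathieu~\cite{KM} base their study of Segal algebras, of exploiting the gap between the norm of a Banach algebra and its multiplier norm. Such a gap occurs here twice. If $G$ is not amenable, then $A(G)$ is norm irregular, by a theorem of Losert~\cite{Lo}. If $G$ is compact, then $A(G)$ under convolution is a $C^*$-Segal algebra in $C^*(G)$, and the gap widens with the degrees of the irreducible representations. In each case we add up elements which are negligible in the weaker norm, and obtain two functions with which no approximate diagonal can asymptotically commute. The device of distributing the summands alternately between two elements and then telescoping comes from Dales, Loy and Zhang~\cite{DLZ} and from Choi and Ghahramani~\cite{CG}.

Section~\ref{sect:irreg} deals with commutative Banach algebras. We show in Theorem~\ref{thm:irreg} that norm irregularity rules out approximate amenability when there are enough local units. Section~\ref{sect:fourier} treats Fourier algebras. Its central result is Theorem~\ref{thm:compact}, which writes the inclusion of $A(G)$ into $C^*(G)$ as a sum of two commutators for the relevant compact groups. The characterizations for arbitrary locally compact groups are collected in Theorem~\ref{thm:main}.

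\section{Norm irregularity and approximate diagonals}\label{sect:irreg}

\noindent
In this section, $A$ denotes a commutative Banach algebra. We describe the form that our obstructions will take and construct the first of them.

\subsection{Conventions and basic notions}

\noindent
We write $A^\#=A\oplus_1\CC1$ for the forced unitization, $\chi$ for the character of $A^\#$ with kernel~$A$, and $\mu\colon A\ptp A\to A$ for the product map. The \textit{multiplier seminorm\/} is
\[
\|a\|_M:=\sup_{\|b\|\le1}\|ab\|\qquad(a\in A).
\]
As in \cite[Section~2]{KM}, we call $A$ \textit{norm irregular\/} if $\|\cdot\|_M$ takes arbitrarily small values on the unit sphere of~$A$.

\begin{definition}
An \textit{approximate diagonal\/} for $A$ is a net $(M_\alpha)$ in $A\ptp A$, not necessarily bounded, such that
\[
a\cdot M_\alpha-M_\alpha\cdot a\to0\quad\mbox{and}\quad a\mu(M_\alpha)\to a\qquad(a\in A).
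\]
The algebra $A$ is \textit{pseudo-amenable\/} if it has an approximate diagonal. It is \textit{approximately amenable\/} if every bounded derivation from $A$ into a dual Banach bimodule is a pointwise norm limit of a net of inner derivations.
\end{definition}

By \cite[Proposition~2.6]{GL} and \cite[Theorem~2.1]{GLZ}, $A$ is approximately amenable if and only if $A^\#$ is pseudo-amenable. Pseudo-amenability clearly passes to quotients. Hence every unital quotient of an approximately amenable algebra is pseudo-amenable. For more on the relation between the two notions, see~\cite{GSZ}.

We identify $(A\ptp A)^*$ with the space of bounded bilinear forms on~$A$. For such a form $\Theta$ and $a\in A$, put
\[
(\delta_a\Theta)(f,g):=\Theta(af,g)-\Theta(f,ga)\qquad(f,g\in A),
\]
so that $\langle\delta_a\Theta,M\rangle=\langle\Theta,a\cdot M-M\cdot a\rangle$ for $M\in A\ptp A$. A form is \textit{nuclear\/} if it equals $\sum_k\psi_k\otimes\psi_k'$ for functionals with $\sum_k\|\psi_k\|\|\psi_k'\|<\infty$. Part~(i) of the next lemma is well known, cf.~\cite{GZ}.

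\begin{lemma}\label{lem:basic}
Suppose that $A$ is pseudo-amenable. Then:
\begin{enumerate}\itemsep0pt
\item[\rm{(i)}] every bounded derivation from $A$ into a symmetric Banach bimodule is zero;
\item[\rm{(ii)}] if $A$ is unital and $\gamma\in A^*$ satisfies $\gamma\circ\mu=\delta_{u_0}\Theta_0+\delta_{u_1}\Theta_1$ for some $u_0,u_1\in A$ and $\Theta_0,\Theta_1\in(A\ptp A)^*$, then $\gamma(1)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(M_\alpha)$ be an approximate diagonal.

(i) Given such a derivation $D$, the bounded map $f\otimes g\mapsto f\cdot Dg$ sends $M_\alpha\cdot a-a\cdot M_\alpha$ to $\mu(M_\alpha)\cdot Da$. Hence $c\cdot Da=\lim_\alpha c\mu(M_\alpha)\cdot Da=0$ for all $a,c\in A$. So $D$ vanishes on products, and these are dense in~$A$.

(ii) Evaluate both sides at $M_\alpha$ and pass to the limit.
\end{proof}

\subsection{Norm irregular algebras with local units}

\noindent
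Let $A_c$ be the set of those $a\in A$ for which $ae=a$ for some $e\in A$. If $ae=a$ and $a'e'=a'$, then $e+e'-ee'$ fixes both $a$ and~$a'$. Thus $A_c$ is an ideal, and each of its finite subsets is fixed by a single element of~$A$.

Norm irregularity is known to exclude \textit{bounded\/} approximate amenability \cite[Section~3]{CGZ}. The criterion of \cite[Theorem~2.5]{CG} excludes approximate amenability, but it requires local units which are bounded in the multiplier norm. The following result requires no such bound.

\begin{theorem}\label{thm:irreg}
Suppose that $A$ is norm irregular and that $A_c$ is dense in~$A$. Then there are $u_0,u_1\in A$ and nuclear forms $\Theta_0,\Theta_1$ on $A^\#$ such that
\[
\chi\otimes\chi=\delta_{u_0}\Theta_0+\delta_{u_1}\Theta_1.
\]
In particular, $A$ is not approximately amenable.
\end{theorem}
\begin{proof}
There are three steps. We put $e_{-1}=e_0=0$ and, for elements $e_1,e_2,\ldots$ to be chosen,
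\[
m_k:=2^{k+1}\bigl(1+\max_{j\le k-2}\|e_j\|\bigr)\qquad(k\ge1).
\]

\smallskip
Step 1. \textit{There are $x_k\in A_c$ and $e_k\in A$, $k\ge1$, such that}
\[
\|x_k\|=2^{-k},\quad \|x_k\|_M\le2^{-k}m_{k+1}^{-2},\quad x_jx_k=0\ \ (j<k),\quad x_je_k=x_j\ \ (j\le k).
\]
Suppose that the choices have been made below~$k$. Then $m_{k+1}$ is already determined. Take $y\in A_c$ with $\|y\|=1$ and put $x:=y-ye_{k-1}\in A_c$. We have $x_jx=0$ for $j<k$, and
\[
\|x\|\ge1-\|y\|_M\|e_{k-1}\|,\qquad\|x\|_M\le\|y\|_M(1+\|e_{k-1}\|).
\]
By the hypotheses, $\|y\|_M$ can be made so small that $x_k:=2^{-k}x/\|x\|$ is as required. Now let $e_k$ be any element fixing $x_1,\ldots,x_k$.

\smallskip
Let $u_k$ be the sum of all $x_j$ with $j\equiv k\pmod2$. It depends only on the parity of~$k$, and $u_0u_1=0$.

Step 2. \textit{For $k\ge1$, there is $\psi_k\in(A^\#)^*$ such that $\psi_k$ and $\theta_k:=\psi_k(u_k\,\cdot\,)$ satisfy}
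\begin{equation}\label{eq:theta}
\|\psi_k\|\le m_k\quad\mbox{and}\quad\|\theta_k-\chi\|\le2^{1-k}m_{k+1}^{-1}.
\end{equation}
The tail $s_k:=x_k+x_{k+2}+\cdots$ satisfies $\|s_k\|\ge\frac23\,2^{-k}$ and $\|s_k\|_M\le2^{1-k}m_{k+1}^{-2}$. Since $m_{k+1}\ge8(1+\|e_{k-2}\|)$, we get $\|s_ke_{k-2}\|\le2^{-k}/32$. Therefore
\[
u_k-u_ke_{k-2}=s_k-s_ke_{k-2}
\]
has norm at least $2^{-k-1}$. Choose $\phi_k\in A^*$ with $\|\phi_k\|\le2^{k+1}$ which takes the value $1$ at this element, and set
\[
\psi_k(f+\lambda1):=\phi_k(f-fe_{k-2})\qquad(f\in A,\ \lambda\in\CC).
\]
Then $\|\psi_k\|\le m_k$ and $\theta_k(1)=1$. For $f\in A$, we have $|\theta_k(f)|=|\psi_k(s_kf)|\le m_k\|s_k\|_M\|f\|$. This gives~\eqref{eq:theta}.

\smallskip
Step 3. \textit{The forms $\Theta_0$ and $\Theta_1$}: Put $\theta_0:=0$ and
\[
\Theta_1:=\sum_{k\text{ odd}}\psi_k\otimes(\theta_{k+1}-\theta_{k-1}),\qquad
\Theta_0:=-\sum_{k\text{ even}}(\theta_{k+1}-\theta_{k-1})\otimes\psi_k,
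\]
where $k\ge1$. These forms are nuclear, because \eqref{eq:theta} yields $\|\psi_k\|\|\theta_{k+1}-\theta_{k-1}\|\le5\cdot2^{-k}$ for $k\ge2$. As $u_0u_1=0$, the functionals $\theta_{k\pm1}$ vanish on $u_kA^\#$. Hence
\[
\delta_{u_1}\Theta_1+\delta_{u_0}\Theta_0
=\sum_{k\text{ odd}}\theta_k\otimes(\theta_{k+1}-\theta_{k-1})+\sum_{k\text{ even}}(\theta_{k+1}-\theta_{k-1})\otimes\theta_k.
\]
For odd $n$, the terms with $k\le n$ add up to $\theta_n\otimes\theta_{n+1}$, which tends to $\chi\otimes\chi$.

\smallskip
Since $\chi\otimes\chi=\chi\circ\mu$, the last assertion follows from Lemma~\ref{lem:basic}(ii) applied to~$A^\#$.
\end{proof}

\section{Fourier algebras}\label{sect:fourier}

\noindent
Theorem~\ref{thm:irreg} will account for the amenability of the group. The open abelian subgroup requires a different construction, because the decisive case is that of a compact group, whose Fourier algebra is unital. Standard facts on $A(G)$ and on the Fourier--Stieltjes algebra $B(G)$ are taken from~\cite{Ey}.

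\subsection{The Fourier algebra of a compact group as a $C^*$-Segal algebra}

\noindent
In this subsection and the next, $G$ is a compact group with normalized Haar measure, $A=A(G)$ has norm $\|\cdot\|$, and $C=C^*(G)$. Representations are continuous, unitary and finite-dimensional. A representation $\omega$ acts on $H_\omega$ and has degree~$d_\omega$, and $E_\omega$ is the linear span of its coefficient functions. The elements of the spaces $E_\omega$ are the \textit{trigonometric polynomials}.

The space $A$ is the $\ell_1$-sum of the spaces $E_\sigma$, $\sigma\in\widehat G$. Its unit ball is the closed convex hull of the \textit{elementary coefficients}
\[
f(x)=\langle\sigma(x)\alpha,\beta\rangle\qquad(\sigma\in\widehat G,\ \|\alpha\|=\|\beta\|=1).
\]
Such a function satisfies $\|f\|=1$, $\|f\|_\infty\le1$ and $\|f\|_2=d_\sigma^{-1/2}$, and $\bar f$ is again an elementary coefficient. For $h\in L^1(G)$, we have
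\[
\|h\|_C=\sup_{\sigma\in\widehat G}\Bigl\|\int_Gh(x)\sigma(x)\,dx\Bigr\|=\sup_{\|f\|\le1}\Bigl|\int_Ghf\Bigr|.
\]
Under convolution, $A$ is a $C^*$-Segal algebra in $C$ in the sense of~\cite{KM}, and $\|\cdot\|_C$ is equivalent to its multiplier norm \cite[Lemma~3.2]{KM}. We shall study how this weaker norm interacts with the pointwise product. All products of functions below are pointwise.

We need two consequences of Frobenius reciprocity.

\begin{lemma}\label{lem:degrees}
Let $\pi,\sigma,\tau\in\widehat G$, and let $\rho$ be a representation. Then:
\begin{enumerate}\itemsep0pt
\item[\rm{(i)}] if $\sigma$ occurs in $\rho\otimes\tau$, then $d_\tau\le d_\rho d_\sigma$;
\item[\rm{(ii)}] the isotypic component of type $\tau$ in $\pi\otimes\sigma$ has dimension at most~$d_\tau^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In~(i), $\tau$ occurs in $\bar\rho\otimes\sigma$. In~(ii), the multiplicity $m$ of $\tau$ in $\pi\otimes\sigma$ equals that of $\sigma$ in $\bar\pi\otimes\tau$ and that of $\pi$ in $\tau\otimes\bar\sigma$. Thus $md_\sigma\le d_\pi d_\tau$ and $md_\pi\le d_\sigma d_\tau$, whence $m\le d_\tau$.
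\end{proof}

For $\pi\in\widehat G$, let $G$ act on the algebra $\LL(H_\pi)$ of operators by conjugation. We write $\|\cdot\|_\op$ for the norm of a Hilbert space operator and $\tr$ for the unnormalized trace.

\begin{definition}
Let $n\in\NN$ and $\kappa>0$. A unit vector $\xi\in H_\pi$ is \textit{$(n,\kappa)$-flat\/} if
\[
\bigl|\langle B\xi,\xi\rangle-d_\pi^{-1}\tr B\bigr|\le\kappa\,\|B\|_\op
\]
whenever $B$ belongs to an invariant subspace of $\LL(H_\pi)$ of dimension at most~$n$.
\end{definition}

\begin{lemma}\label{lem:flat}
If $d_\pi$ is sufficiently large in terms of $n$ and $\kappa$, then the $(n,\kappa)$-flat vectors have normalized measure greater than $\frac12$ in the unit sphere of~$H_\pi$.
\end{lemma}
\begin{proof}
Write $d=d_\pi$, and give $\LL(H_\pi)$ the inner product $d^{-1}\tr(B_2^*B_1)$. Decompose it into mutually orthogonal irreducible subspaces. The only trivial summand is $\CC1$. Choose an orthonormal basis in each non-trivial summand of dimension at most~$n$, and let $\mathcal B$ be the union of these bases. Then $\mathcal B$ has at most $d^2$ elements, all of trace zero.

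If $B_1,\ldots,B_r$ is one of the bases, then $\sum_iB_i^*B_i$ commutes with~$\pi$, and so it equals $r1$. Hence $\|B\|_\op\le\sqrt n$ for $B\in\mathcal B$. The function $\xi\mapsto\langle B\xi,\xi\rangle$ on the sphere thus has mean zero and Lipschitz constant at most $2\sqrt n$. By L\'evy's concentration inequality~\cite{MS}, its modulus exceeds $\kappa/n$ on a set of measure at most $c_1\exp(-c_2d\kappa^2/n^3)$, with absolute constants $c_1,c_2>0$. For large~$d$, therefore, the vectors $\xi$ such that
\[
|\langle B\xi,\xi\rangle|\le\kappa/n\qquad(B\in\mathcal B)
\]
form a set of measure greater than~$\frac12$.

Each of these vectors is flat. Indeed, let $B$ lie in an invariant subspace $V$ with $\dim V\le n$. By Lemma~\ref{lem:degrees}(ii), the isotypic components of $\LL(H_\pi)$ whose types occur in $V$ have total dimension at most~$n^2$. So $B-(d^{-1}\tr B)1$ is a linear combination of at most $n^2$ elements of~$\mathcal B$, and its coefficients have $\ell_2$-norm at most $\|B\|_\op$. The Cauchy--Schwarz inequality completes the proof.
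\end{proof}

Every elementary coefficient $a$ of $\pi$ satisfies $\|a\|_C=d_\pi^{-1}$. If it is formed with flat vectors, it shrinks the $C^*$-norm of every function of small degree by about the same factor.

\begin{proposition}\label{prop:coeff}
Let $R\in\NN$ and $t>0$. Every $\pi\in\widehat G$ whose degree $d$ is sufficiently large in terms of $R$ and $t$ has an elementary coefficient $a$ such that, with $v:=\sqrt d\,a$,
\begin{enumerate}\itemsep0pt
\item[\rm{(i)}] $\|v\|_4\le\sqrt2$;
\item[\rm{(ii)}] $\bigl\||v|^2-1\bigr\|_C\le t$;
\item[\rm{(iii)}] $d\,\|ah\|_C\le2\,\|h\|_C$ whenever $h\in E_\omega$ for a representation $\omega$ with $d_\omega\le R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $n\ge\max\{R^4,4t^{-2}\}$ and $\kappa:=\min\{t,R^{-2}\}$. Let $d$ be large enough for Lemma~\ref{lem:flat}, and let $\xi$ be $(n,\kappa)$-flat. We take $a(x):=\langle\pi(x)\xi,\eta\rangle$ for a suitable unit vector~$\eta$.

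(i) For each $x$, the mean of $|\langle\pi(x)\xi,\eta\rangle|^4$ over the unit vectors $\eta$ is $2/(d(d+1))$. So the mean of $\|v\|_4^4$ is less than~$2$, and (i) holds on a set of measure at least~$\frac12$. We choose an $(n,\kappa)$-flat vector $\eta$ in this set.

(ii) Let $f$ be an elementary coefficient of $\sigma\in\widehat G$. If $\sigma$ is trivial, then $\int(|v|^2-1)f=0$. Otherwise $\int f=0$, and we have to estimate $\int|v|^2f$. If $d_\sigma>n$, its modulus is at most $\|v\|_4^2\|f\|_2\le2n^{-1/2}\le t$. If $d_\sigma\le n$, let $p$ be the projection onto $\CC\xi$ and write
\[
\int_G|v|^2f=\langle B\eta,\eta\rangle,\quad\mbox{where}\quad B:=d\int_Gf(x)\,\pi(x)p\,\pi(x)^*\,dx.
\]
Here $\tr B=0$, and the orthogonality relations give $\|B\|_\op\le\|f\|_\infty\le1$. Conjugating $B$ replaces $f$ by a left translate, so $B$ lies in an invariant subspace of dimension at most~$d_\sigma$. Since $\eta$ is flat, $|\langle B\eta,\eta\rangle|\le t$.

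(iii) Let $f=\langle\sigma(\cdot)\alpha,\beta\rangle$ be an elementary coefficient, and put $U:=\pi\otimes\sigma$. Let $W\subseteq H_\pi\otimes H_\sigma$ be the sum of the isotypic components whose types occur in~$\bar\omega$, and let $Q$ be the projection onto~$W$. By Lemma~\ref{lem:degrees}(ii), $\dim W\le R^2$. The operator $U(h)=\int h(x)U(x)\,dx$ equals $QU(h)Q$, so that
\begin{equation}\label{eq:ahf}
\Bigl|\int_Gahf\Bigr|=|\langle U(h)(\xi\otimes\alpha),\eta\otimes\beta\rangle|
\le\|h\|_C\,\|Q(\xi\otimes\alpha)\|\,\|Q(\eta\otimes\beta)\|.
\end{equation}
Regard the elements of $H_\pi\otimes H_\sigma$ as Hilbert--Schmidt operators from $\overline{H_\sigma}$ to~$H_\pi$, and let $w\in W$ be a unit vector. The operator $ww^*$ has trace~$1$. It lies in the span of $WW^*$, which is an invariant subspace of dimension at most~$R^4$. If $(w_i)$ is an orthonormal basis of $W$ containing~$w$, then $\sum_iw_iw_i^*$ commutes with $\pi$ and has trace $\dim W$. Therefore $\|ww^*\|_\op\le R^2/d$. Since $\xi$ is flat,
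\[
|\langle\xi\otimes\alpha,w\rangle|^2\le\langle ww^*\xi,\xi\rangle\le\frac{1+\kappa R^2}{d}\le\frac2d.
\]
Thus $\|Q(\xi\otimes\alpha)\|^2\le2/d$, and likewise $\|Q(\eta\otimes\beta)\|^2\le2/d$. Now (iii) follows from~\eqref{eq:ahf}.
\end{proof}

\subsection{The inclusion as a sum of two commutators}

\noindent
We identify a continuous function on $G$ with the corresponding multiplication operator on $L^2(G)$, and write $[T,a]=Ta-aT$. A bounded operator $T$ on $L^2(G)$ induces a map from $A$ into $C$ of norm
\[
\|T\|_{A,C}:=\sup_{\|f\|,\|g\|\le1}|\langle Tf,g\rangle|=\sup_{\|g\|\le1}\|T^*g\|_C.
\]
It suffices to take these suprema over elementary coefficients. The bilinear form $\Phi_T(f,g):=\int(Tf)g$ on $A$ has norm $\|T\|_{A,C}$. For $a\in A$, we have
\begin{equation}\label{eq:comm}
\delta_a\Phi_T=\Phi_{[T,a]}\quad\mbox{and}\quad\|[T,a]\|_{A,C}\le2\,\|T\|_\op\|a\|_2,
\end{equation}
the inequality because $\|af\|_2\le\|a\|_2\|f\|$. The identity operator $1$ induces the inclusion of $A$ into~$C$, and $\Phi_1=\gamma\circ\mu$, where $\gamma$ is the Haar integral.

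\begin{theorem}\label{thm:compact}
Let $G$ be a compact group whose identity component is abelian and whose irreducible representations have unbounded degrees. Then there are $u_0,u_1\in A$ and $\Theta_0,\Theta_1\in(A\ptp A)^*$ such that
\[
\Phi_1=\delta_{u_0}\Theta_0+\delta_{u_1}\Theta_1.
\]
In particular, $A(G)$ is not pseudo-amenable.
\end{theorem}

The proof is an induction within the following class of operators. Call a bounded operator $T$ on $L^2(G)$ \textit{banded\/} if there are a representation $\rho$ and a constant $b$ such that
\begin{equation}\label{eq:banded}
T^*g\in E_{\rho\otimes\tau}\quad\mbox{and}\quad\|T^*g\|\le b\,\|g\|\qquad(\tau\in\widehat G,\ g\in E_\tau).
\end{equation}
By forming direct sums and tensor products of the representations~$\rho$, one sees that the banded operators constitute an algebra. It contains the trigonometric polynomials. For each $\Lambda\subseteq\widehat G$, it also contains the orthogonal projection $P_\Lambda$ onto the closed span of the spaces $E_\sigma$, $\sigma\in\Lambda$. This projection is contractive for both $\|\cdot\|$ and~$\|\cdot\|_C$.

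\begin{lemma}\label{lem:step}
Let $G$ be as in Theorem~\textup{\ref{thm:compact}}. Let $\mathcal F$ be a finite set of trigonometric polynomials, $\mathcal T$ a finite set of banded operators, and $\eps>0$. Then there are a trigonometric polynomial $a$ and a banded operator $X$ such that:
\begin{enumerate}\itemsep0pt
\item[\rm{(i)}] $\|a\|=1$ and $\|a\|_2\le\eps$;
\item[\rm{(ii)}] $X$ commutes with every element of~$\mathcal F$;
\item[\rm{(iii)}] $\|TX\|_{A,C}\le2\,\|T\|_{A,C}$ for all $T\in\mathcal T$;
\item[\rm{(iv)}] $\|[TX,a]-T\|_{A,C}\le\eps$ for all $T\in\mathcal T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\rho$ and $b\ge1$ such that each $T\in\mathcal T$ satisfies \eqref{eq:banded} and $\|T\|_\op\le b$. Put $t:=\eps/(3b)$ and fix an integer $n\ge t^{-2}$.

Let $N$ be the kernel of a representation whose coefficient space contains~$\mathcal F$. Then $G/N$ is a compact Lie group. Its identity component is the image of that of~$G$, so it is abelian. If $J$ denotes the index of this component, all irreducible representations of $G/N$ have degree at most~$J$. Let $\Lambda$ be the set of irreducible constituents of the representations $\rho'\otimes\tau$, where $\rho'\in\widehat{G/N}$, $\tau\in\widehat G$ and $d_\tau\le n$. Then
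\begin{equation}\label{eq:Lambda}
\{\sigma\in\widehat G:d_\sigma\le n\}\subseteq\Lambda\subseteq\{\sigma\in\widehat G:d_\sigma\le Jn\}.
\end{equation}
Put $P:=P_\Lambda$ and $R:=d_\rho^2Jn$. Choose $\pi\in\widehat G$ of degree $d$ so large that Proposition~\ref{prop:coeff} applies to $R$ and~$t$, and that
\[
d^{-1/2}\le\eps\quad\mbox{and}\quad\sqrt2\,(Jn/d)^{1/4}\le t.
\]
Let $a$ and $v$ be given by that proposition, and define
\[
Xf:=d\,P(\bar af)\qquad(f\in L^2(G)).
\]
Then $X$ is banded and (i) holds.

(ii) The range of $P$ is invariant under the trigonometric polynomials of~$G/N$. These form a self-adjoint algebra containing~$\mathcal F$. So they commute with~$P$, and hence with~$X$.

(iii) Let $g$ be an elementary coefficient of $\tau\in\widehat G$, and put $h:=PT^*g\in E_{\rho\otimes\tau}$. If $h\ne0$, then $d_\tau\le d_\rho Jn$ by Lemma~\ref{lem:degrees}(i) and~\eqref{eq:Lambda}, and so $\rho\otimes\tau$ has degree at most~$R$. Proposition~\ref{prop:coeff}(iii) yields
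\[
\|(TX)^*g\|_C=d\,\|ah\|_C\le2\,\|h\|_C\le2\,\|T^*g\|_C\le2\,\|T\|_{A,C}.
\]

(iv) We have the operator identity
\[
[TX,a]-T=TP(|v|^2-1)-T(1-P)-vTP\bar v.
\]
Let $f$ and $g$ be elementary coefficients, with $f\in E_\sigma$. For the first term, Proposition~\ref{prop:coeff}(ii) gives
\[
|\langle(|v|^2-1)f,PT^*g\rangle|\le\bigl\||v|^2-1\bigr\|_C\,\|f\|\,\|PT^*g\|\le bt.
\]
For the second term, $\|(1-P)f\|_2\le n^{-1/2}\le t$ by~\eqref{eq:Lambda}, so that $|\langle T(1-P)f,g\rangle|\le bt$. For the third term, $\|\bar vg\|_2\le1$ implies
\[
|\langle TP(\bar vf),\bar vg\rangle|\le b\,\|P(\bar vf)\|_2.
\]
Since $\bar vf\in E_{\sigma\otimes\bar\pi}$, Lemma~\ref{lem:degrees}(i) and \eqref{eq:Lambda} show that $P(\bar vf)=0$ unless $d\le d_\sigma Jn$. In that case,
\[
\|P(\bar vf)\|_2\le\|v\|_4\|f\|_4\le\sqrt2\,\|f\|_2^{1/2}=\sqrt2\,d_\sigma^{-1/4}\le t.
\]
The three estimates add up to $3bt=\eps$.
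\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:compact}}]
The argument has three steps.

\smallskip
Step 1. \textit{The induction}: We choose trigonometric polynomials $a_k$ and banded operators $X_k$ for $k\ge1$, and write
\[
\Psi_k:=[X_k,a_k],\quad\ell_k:=\max\{1,\|X_1\|_\op,\ldots,\|X_k\|_\op\},\quad\eps_k:=8^{-k}\ell_{k-1}^{-2},
\]
where $\ell_0=1$. At stage $k$, apply Lemma~\ref{lem:step} with $\eps=\eps_k$,
\[
\mathcal F=\{a_1,\ldots,a_{k-1}\}\quad\mbox{and}\quad\mathcal T=\{1,\,X_{k-1},\,1-\Psi_{k-1}\},
\]
taking $\mathcal T=\{1\}$ if $k=1$. Then $\|a_k\|=1$, $\|a_k\|_2\le\eps_k$, and $X_k$ commutes with $a_j$ for $j<k$. Moreover,
\begin{align}
\|1-\Psi_k\|_{A,C}&\le\eps_k&&(k\ge1),\label{eq:one}\\
\|(1-\Psi_{k-1})X_k\|_{A,C}&\le2\eps_{k-1}&&(k\ge2),\label{eq:two}\\
\|X_{k-1}-[X_{k-1}X_k,a_k]\|_{A,C}&\le\eps_k&&(k\ge2).\label{eq:three}
\end{align}

\smallskip
Step 2. \textit{Passage to two functions}: Let $u_k\in A$ be the sum of all $2^{-j}a_j$ with $j\equiv k\pmod2$, so that $u_k$ is either $u_0$ or~$u_1$. Let $r_k$ be the part of this sum with $j\ge k+2$. Since $(\eps_j)$ decreases, $\|r_k\|_2\le\eps_{k+2}$. Put
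\[
Y_k:=2^kX_k\quad(k\ge1),\qquad Z_k:=Y_{k-1}Y_k\quad(k\ge2).
\]
We have $[Y_k,u_k]=\Psi_k+[Y_k,r_k]$, and so \eqref{eq:comm} and \eqref{eq:one} give
\begin{equation}\label{eq:limit}
\|1-[Y_k,u_k]\|_{A,C}\le\eps_k+2^{k+1}\ell_k\,\eps_{k+2}\longrightarrow0.
\end{equation}
For $k\ge2$, define
\[
F_k:=Y_k-[Z_k,u_{k-1}]\quad\mbox{and}\quad F_k':=Y_{k-1}-[Z_k,u_k].
\]
The operator $Z_k$ commutes with $a_j$ for $j\le k-2$, and $X_k$ commutes with~$a_{k-1}$. Hence
\begin{align*}
F_k&=2^k(1-\Psi_{k-1})X_k-[Z_k,r_{k-1}],\\
F_k'&=2^{k-1}\bigl(X_{k-1}-[X_{k-1}X_k,a_k]\bigr)-[Z_k,r_k].
\end{align*}
By~\eqref{eq:comm}, the last commutator in each line has $\|\cdot\|_{A,C}$-norm at most $4^k\ell_k^2\eps_{k+1}\le2^{-k}$. Together with \eqref{eq:two} and~\eqref{eq:three}, this shows that
\begin{equation}\label{eq:summable}
\sum_{k\ge2}\bigl(\|F_k\|_{A,C}+\|F_k'\|_{A,C}\bigr)<\infty.
\end{equation}

\smallskip
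Step 3. \textit{Telescoping}: As $u_0$ and $u_1$ commute, $[[Z_k,u_{k-1}],u_k]=[[Z_k,u_k],u_{k-1}]$. Therefore
\[
[Y_k,u_k]-[Y_{k-1},u_{k-1}]=[F_k,u_k]-[F_k',u_{k-1}]\qquad(k\ge2).
\]
Summing over $k$ and using \eqref{eq:comm} and~\eqref{eq:limit}, we obtain
\[
\Phi_1=\delta_{u_1}\Phi_{Y_1}+\sum_{k\ge2}\bigl(\delta_{u_k}\Phi_{F_k}-\delta_{u_{k-1}}\Phi_{F_k'}\bigr)
\]
in $(A\ptp A)^*$. By~\eqref{eq:summable}, we may collect the terms involving $u_0$ and those involving~$u_1$. This gives the forms $\Theta_0$ and~$\Theta_1$. The last assertion follows from Lemma~\ref{lem:basic}(ii).
\end{proof}

\subsection{Locally compact groups}

\noindent
From now on, $G$ is an arbitrary locally compact group. We use the following results.
\begin{enumerate}[(A)]\itemsep2pt
\item (Iwasawa's local splitting theorem; see~\cite{HK}.) Every neighbourhood of the identity of $G$ contains a compact subgroup $K$ for which there are a connected Lie group $L$ and a continuous open homomorphism $\varphi\colon K\times L\to G$ with discrete kernel such that $\varphi(k,1)=k$ for $k\in K$.
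\item (Lee--Ludwig--Samei--Spronk~\cite{LLSS}.) If $L$ is a non-abelian connected Lie group, there is a non-zero bounded derivation $A(L)\to A(L)^*$.
\item (Moore~\cite{Mo}.) A compact group whose irreducible representations have bounded degrees has an open abelian subgroup.
\item (Herz~\cite{He}.) For each closed subgroup $K$, restriction maps $A(G)$ onto $A(K)$.
\item (Leptin~\cite{Le}, Losert~\cite{Lo}.) If $G$ is amenable, then $A(G)$ has a bounded approximate identity. Otherwise, $A(G)$ is norm irregular.
\end{enumerate}

Step~1 of the next proof amounts to Losert's extension~\cite{Lo2} of~(B). We include an argument so as to rely on published results only.

\begin{proposition}\label{prop:local}
If $A(G)$ is pseudo-amenable or approximately amenable, then $G$ has an open abelian subgroup.
\end{proposition}
\begin{proof}
Let $K$, $L$ and $\varphi$ be as in~(A). The subgroup $G_1:=\varphi(K\times L)$ is open, and $K$ is normal in it. The homomorphism $\iota:=\varphi(1,\cdot\,)$ induces an open surjection $q\colon L\to G_1/K$. The kernel of $q$ is the projection of $\ker\varphi$ to~$L$, which is discrete because $K$ is compact. So $G_1/K$ is a Lie group and $q$ is a local isomorphism.

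\smallskip
Step 1. \textit{$L$ is abelian}: Suppose not, and let $D$ be a derivation as in~(B). Let $U$ be an open neighbourhood of the identity of $L$ on which $q$ is injective. Since $C_c^\infty(L)$ is a dense subspace of $A(L)$, there are $f,g\in C_c^\infty(L)$ with $\langle Df,g\rangle\ne0$. After using a partition of unity and transporting $D$ by a left translation, we may assume that $\supp g\subseteq U$. Choose $w\in C_c^\infty(U)$ which equals $1$ near $\supp g$.

If $h\in A(L)$ vanishes near $\supp g$, then $g\cdot Dh=0$. To see this, take $w'\in A(L)$ with $w'g=g$ and $w'h=0$, and expand $g\cdot D(w'h)$. It follows that
\[
D'\colon A(G)\to A(L)^*,\qquad D'(a):=g\cdot D\bigl(w\,(a\circ\iota)\bigr),
\]
is unchanged when $w$ is replaced by~$w^2$. Hence $D'$ is a bounded derivation, where $a\in A(G)$ acts on both sides of $A(L)^*$ through $a\circ\iota\in B(L)$.

On $U$, the function $wf$ agrees with $a_0\circ q$ for some $a_0\in C_c^\infty(G_1/K)$. Lifting $a_0$ to $G_1$ and extending it by zero, we get $a\in A(G)$ with $D'(a)=g\cdot Df$. Thus $\langle D'(a),w\rangle=\langle Df,g\rangle\ne0$. Since $D'$ also extends to a derivation on $A(G)^\#$, this contradicts Lemma~\ref{lem:basic}(i) under either hypothesis.

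\smallskip
Step 2. \textit{The identity component of $G$ is abelian}: It is contained in~$G_1$, and $G_1/K$ is abelian by Step~1. So its commutators lie in~$K$, and $K$ can be chosen inside any neighbourhood of the identity.

\smallskip
Step 3. \textit{The open abelian subgroup}: By~(D), $A(K)$ is a unital quotient of $A(G)$, and so it is pseudo-amenable. The identity component of $K$ is abelian by Step~2. Theorem~\ref{thm:compact} now shows that the irreducible representations of $K$ have bounded degrees. By~(C), $K$ has an open abelian subgroup~$K_1$, and $\varphi(K_1\times L)$ is an open abelian subgroup of~$G$.
\end{proof}

We can now state the main result. Following~\cite{GS}, $A(G)$ is \textit{operator approximately amenable\/} if every completely bounded derivation into the dual of an operator bimodule is a pointwise norm limit of inner derivations. The ``if''-parts of (i) and (ii) below are due to Ghahramani and Stokke~\cite{GS}, and we recall their short proofs.

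\begin{theorem}\label{thm:main}
Let $G$ be a locally compact group. Then:
\begin{enumerate}\itemsep0pt
\item[\rm{(i)}] $A(G)$ is approximately amenable if and only if $G$ is amenable and has an open abelian subgroup;
\item[\rm{(ii)}] $A(G)$ is pseudo-amenable if and only if it has an approximate identity and $G$ has an open abelian subgroup;
\item[\rm{(iii)}] $A(G)$ is operator approximately amenable if and only if $G$ is amenable.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $A=A(G)$. Its compactly supported elements are dense and belong to~$A_c$. By~(E), Theorem~\ref{thm:irreg} therefore applies whenever $G$ is not amenable. Together with Proposition~\ref{prop:local}, this proves the ``only if''-part of~(i). That of (ii) follows from the same proposition, since the products $\mu(M_\alpha)$ of an approximate diagonal form an approximate identity.

Conversely, let $H$ be an open abelian subgroup, and let $e\in A$ have compact support. Cover the support by a finite union $S$ of left cosets of~$H$. Then $1_S\in B(G)$, and the ideal $1_SA$ is a finite direct sum of copies of $A(H)\cong L^1(\widehat H)$. So it is amenable and has an approximate diagonal~$(M_\beta)$. We have $e\mu(M_\beta)\to e$ and $a\cdot M_\beta-M_\beta\cdot a\to0$ for all $a\in A$. If $A$ has an approximate identity, we may take it to consist of compactly supported functions~$e$, and the elements $e\cdot M_\beta$ provide an approximate diagonal for~$A$. If $G$ is amenable, this approximate identity can be taken bounded. The elements
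\[
M_\beta':=(1-e)\otimes(1-e)+(2e-e^2)\cdot M_\beta\in A^\#\ptp A^\#
\]
satisfy $\mu(M_\beta')\to1$ and
\[
\limsup_\beta\|a\cdot M_\beta'-M_\beta'\cdot a\|\le2\,\|1-e\|\,\|a-ae\|\qquad(a\in A).
\]
Hence $A^\#$ is pseudo-amenable. This completes the proof of (i) and~(ii).

For~(iii), if $G$ is amenable, then $A$ is even operator amenable, by Ruan's theorem~\cite{Ru}. Suppose that $A$ is operator approximately amenable. Let $V$ be the operator space projective tensor product of $A^\#$ with itself, and let $V_0\subseteq V$ be the kernel of the product map. The derivation $a\mapsto a\otimes1-1\otimes a$ from $A$ into $V_0^{**}$ is completely bounded. So there is a net $(M_\alpha)$ in $1\otimes1+V_0^{**}$ with $a\cdot M_\alpha-M_\alpha\cdot a\to0$ for all $a\in A$. Since $\chi\otimes\chi$ vanishes on~$V_0$, we have $\langle M_\alpha,\chi\otimes\chi\rangle=1$. On the other hand, nuclear forms belong to~$V^*$. If $G$ were not amenable, Theorem~\ref{thm:irreg} would thus give $\langle M_\alpha,\chi\otimes\chi\rangle\to0$, a contradiction.
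\end{proof}

An open subgroup of a compact group has finite index. Combining Theorem~\ref{thm:main} with~\cite{FR}, we find that the weaker notions add no new examples in the compact case.

\begin{corollary}\label{cor:compact}
For a compact group $G$, the following are equivalent:
\begin{enumerate}\itemsep0pt
\item[\rm{(a)}] $A(G)$ is amenable;
\item[\rm{(b)}] $A(G)$ is approximately amenable;
\item[\rm{(c)}] $A(G)$ is pseudo-amenable;
\item[\rm{(d)}] $G$ has an abelian subgroup of finite index.
\end{enumerate}
\end{corollary}

\begin{example}
Let $G$ be an infinite product of non-abelian finite groups, or let $G=\mathrm{SL}_2(\mathbb Z_p)$. Then $A(G)$ is the closure of a directed union of finite-dimensional amenable subalgebras. It is weakly amenable and operator amenable. By Corollary~\ref{cor:compact}, it has no approximate diagonal. For a discrete group~$G$, Theorem~\ref{thm:main} says that $A(G)$ is approximately amenable exactly when $G$ is amenable. In particular, the Fourier algebra of a non-amenable discrete torsion group is not approximately amenable.
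\end{example}

\begin{thebibliography}{99}

\bibitem{CG} Y. Choi and F. Ghahramani, \textit{Approximate amenability of Schatten classes, Lipschitz algebras and second duals of Fourier algebras}, Q. J. Math. 62 (2011), 39--58.

\bibitem{CGZ} Y. Choi, F. Ghahramani and Y. Zhang, \textit{Approximate and pseudo-amenability of various classes of Banach algebras}, J. Funct. Anal. 256 (2009), 3158--3191.

\bibitem{DLZ} H. G. Dales, R. J. Loy and Y. Zhang, \textit{Approximate amenability for Banach sequence algebras}, Studia Math. 177 (2006), 81--96.

\bibitem{Ey} P. Eymard, \textit{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France 92 (1964), 181--236.

\bibitem{FR} B. E. Forrest and V. Runde, \textit{Amenability and weak amenability of the Fourier algebra}, Math. Z. 250 (2005), 731--744.

\bibitem{GL} F. Ghahramani and R. J. Loy, \textit{Generalized notions of amenability}, J. Funct. Anal. 208 (2004), 229--260.

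\bibitem{GLZ} F. Gh€ahramani, R. J. Loy and Y. Zhang, \textit{Generalized notions of amenability, II}, J. Funct. Anal. 254 (2008), 1776--1810.

\bibitem{GSZ} F. Ghahramani, M. Soroushmehr and Y. Zhang, \textit{Equivalence of pseudo- and approximate amenability in Banach algebras}, preprint (2026), arXiv:2609.17428.

\bibitem{GS} F. Ghahramani and R. Stokke, \textit{Approximate and pseudo-amenability of the Fourier algebra}, Indiana Univ. Math. J. 56 (2007), 909--930.

\bibitem{GZ} F. Ghahramani and Y. Zhang, \textit{Pseudo-amenable and pseudo-contractible Banach algebras}, Math. Proc. Cambridge Philos. Soc. 142 (2007), 111--123.

\bibitem{He} C. Herz, \textit{Harmonic synthesis for subgroups}, Ann. Inst. Fourier (Grenoble) 23 (1973), 91--123.

\bibitem{HK} K. H. Hofmann and L. Kramer, \textit{Transitive actions of locally compact groups on locally contractible spaces}, J. Reine Angew. Math. 702 (2015), 227--243.

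\bibitem{Jo} B. E. Johnson, \textit{Non-amenability of the Fourier algebra of a compact group}, J. London Math. Soc. (2) 50 (1994), 361--374.

\bibitem{KM} J. Kauppi and M. Mathieu, \textit{$C^*$-Segal algebras with order unit}, J. Math. Anal. Appl. 398 (2013), 785--797.

\bibitem{LLSS} H. H. Lee, J. Ludwig, E. Samei and N. Spronk, \textit{Weak amenability of Fourier algebras and local synthesis of the anti-diagonal}, Adv. Math. 292 (2016), 11--41.

\bibitem{Le} H. Leptin, \textit{Sur l'alg\`ebre de Fourier d'un groupe localement compact}, C. R. Acad. Sci. Paris S\'er. A-B 266 (1968), A1180--A1182.

\bibitem{Lo} V. Losert, \textit{Properties of the Fourier algebra that are equivalent to amenability}, Proc. Amer. Math. Soc. 92 (1984), 347--354.

\bibitem{Lo2} V. Losert, \textit{On weak amenability of Fourier algebras}, preprint.

\bibitem{MS} V. D. Milman and G. Schechtman, \textit{Asymptotic Theory of Finite Dimensional Normed Spaces}, Lecture Notes in Math. 1200, Springer, Berlin, 1986.

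\bibitem{Mo} C. C. Moore, \textit{Groups with finite dimensional irreducible representations}, Trans. Amer. Math. Soc. 166 (1972), 401--410.

\bibitem{Ru} Z.-J. Ruan, \textit{The operator amenability of $A(G)$}, Amer. J. Math. 117 (1995), 1449--1474.

\bibitem{Sp} N. Spronk, \textit{Amenability properties of Fourier algebras and Fourier--Stieltjes algebras: a survey}, Banach Center Publ. 91 (2010), 365--383.

\bibitem{Zh} Y. Zhang, \textit{Solved and unsolved problems in generalized notions of amenability for Banach algebras}, Banach Center Publ. 91 (2010), 441--454.

\end{thebibliography}

\end{document}
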